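\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\oW}{\overline{\mathcal W}}
\newcommand{\E}{\mathcal E}
\newcommand{\II}{\mathbb I}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Vthick}{V_{\mathrm{thick}}}
\newcommand{\Vthin}{V_{\mathrm{thin}}}
\newcommand{\Vconc}{V_{\mathrm{conc}}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the bubble classification for\\ degenerating immersions with $8\pi$ Willmore energy}
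\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scharrer, Schlierf and West showed that weak immersions of genus $p\ge1$ into $\R^3$ with diverging conformal classes and Willmore energy tending to $8\pi$ decompose, after M\"obius transformations, into two round spheres, $p+1$ catenoids and two isomorphic trees of planes. We give a short proof of the full statement. We first find one limit with a double point and invert so that it carries all of the Willmore energy. Curvature then cannot concentrate, and the limits along the necks come from a short explicit list. The two trees are read off from the mutual distances of the catenoids.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface of genus $p$. A \emph{weak immersion} is a map $\Phi\in W^{2,2}(\Sigma;\R^3)$ whose induced metric is bounded above and below by positive multiples of a smooth metric. We write $\mu$ for its area measure, $\II$ for its second fundamental form and $\vec H=\frac12\operatorname{tr}\II$ for its mean curvature. The Willmore energy and the Dirichlet energy of the Gauss map are
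\[
\W(\Phi)=\int_\Sigma|\vec H|^2\,d\mu,\qquad \E(\Phi)=\int_\Sigma|\II|^2\,d\mu=4\W(\Phi)+8\pi(p-1),
\]
where the last equality is the Gauss--Bonnet theorem. Both are invariant under M\"obius transformations whose pole is not on the surface. Every weak immersion induces a complex structure. As usual, we reparametrize so that this structure is smooth and $\Phi$ is conformal.

The value $8\pi$ is a threshold in two ways. Below it, immersions are embedded, by the inequality of Li and Yau \cite{LY}. Moreover, along any sequence whose conformal classes diverge in moduli space, the lower limit of $\W$ is at least $8\pi$. This follows from work of Kuwert--Sch\"atzle \cite{KS}, Kuwert--Li \cite{KL} and Rivi\`ere \cite{Ri}, combined with the theorem of Marques--Neves \cite{MN}. Scharrer, Schlierf and West \cite{SSW} recently described the diverging sequences that attain this bound. The purpose of this article is to give a simpler proof of their result.

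\subsection{The bubble classification}

We begin with the short form of the statement.

\begin{thm}[{\cite[Theorem 1.2]{SSW}}]\label{thm:short}
Let $p\ge1$ and let $\Phi_k\colon\Sigma\to\R^3$ be weak immersions with $\W(\Phi_k)\to8\pi$ whose conformal classes do not stay in a compact subset of the moduli space. After passing to a subsequence and composing with M\"obius transformations, the $\Phi_k$ converge as varifolds to two intersecting round spheres. In $p+3$ disjoint charts they converge strongly in $W^{2,2}_\loc$, without rescaling to these two spheres, and after blowing up to $p+1$ catenoids.
\end{thm}

The full statement concerns the \emph{bubble graph} $G=(V,E)$ of the sequence \cite[Definitions 2.6 and 2.7]{SSW}. It has three kinds of vertices. The set $\Vthick$ consists of the components of the nodal surface to which the conformal structures converge. The set $\Vthin$ consists of the annuli of bounded modulus, deep inside the collars, on which a definite amount of $\E$ accumulates. The set $\Vconc$ consists of the bubbles that form at points where $\E$ concentrates. The edges are the necks between these pieces. For $p=1$ the whole torus is a collar. The annuli that contain concentration points then play the role of the thick parts, as in \cite[Section 4.7]{SSW}, and we count them in $\Vthick$.

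\begin{thm}[{\cite[Theorem 1.3]{SSW}}]\label{thm:main}
Under the hypotheses of Theorem \ref{thm:short}, there are a subsequence and M\"obius transformations $\Xi_k$ such that the bubble graph of $\Xi_k\circ\Phi_k$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a tree $T$ with root $\omega$ and $p+1$ leaves, directed away from the root, such that $G$ arises from $T\times\{1,2\}$ by identifying corresponding leaves and adding two vertices $S_1,S_2$ with edges $(S_i,(\omega,i))$. The leaves form $\Vthin$, the other vertices of the two trees form $\Vthick$, and $\Vconc=\{S_1,S_2\}$.
\item For $v\in V$ there are a domain $X^v\subset\C$ with finite complement, smooth embeddings $\varphi^v_k\colon X^v\to\Sigma$ whose images are pairwise disjoint for each $k$, scales $s^v_k>0$ and positions $y^v_k\in\R^3$ such that
\[
(s^v_k)^{-1}(\Xi_k\circ\Phi_k\circ\varphi^v_k-y^v_k)\to\Psi^v\quad\text{strongly in }W^{2,2}_\loc(X^v;\R^3).
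\]
The limit extends to a conformal parametrization of a plane if $v\in\Vthick$, of a catenoid if $v\in\Vthin$, and of a round sphere if $v\in\Vconc$. In the last two cases $X^v=\C\setminus\{0\}$ and $X^v=\C$, respectively.
\item The vertices $(v,1)$ and $(v,2)$ have the same scales and positions, $(s^{S_i}_k,y^{S_i}_k)=(1,0)$, and $s^v_k/s^w_k\to\infty$ for every edge $(v,w)$.
\item The varifolds of $\Xi_k\circ\Phi_k$ converge to the sum of the two spheres $\Psi^{S_1}$ and $\Psi^{S_2}$, and these spheres intersect.
\end{enumerate}
\end{thm}

Theorem \ref{thm:short} is contained in Theorem \ref{thm:main}. As in \cite{SSW}, the two spheres may be tangent or coincide.

\subsection{The method and earlier work}

The only previous proof we know is that of \cite{SSW}. It first builds the bubble graph of an arbitrary sequence of bounded energy. This uses the Green function estimates of Laurain--Rivi\`ere \cite{LR}, the bubble-neck decomposition of Bernard--Rivi\`ere \cite{BR}, and a general estimate on necks. It then restricts the graph by means of a rigidity theorem for varifolds and a series of inversions.

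We use the value $8\pi$ before analyzing any neck. A limit with a double point is easy to find, and after an inversion it carries all of the Willmore energy. Every other limit is then minimal, with at most two ends. Curvature cannot concentrate, because this would produce a nonflat minimal surface with one end of multiplicity at most two. So there are no bubble trees at concentration points to construct, and on the necks only catenoids and the maps $z^{\pm1}$, $z^{\pm2}$ can appear. The shape of the graph then follows from one count: at most two directed paths lead from the largest scale to any vertex. The four analytic tools listed above are not needed, and no result of \cite{SSW} is used. Like \cite{SSW}, we rely on the theorems of Marques--Neves and Schoen.

Several steps adapt known arguments. The choice of a shortest circle in Proposition \ref{prop:double} and the omitted ball in Lemma \ref{lem:compact} come from Kuwert--Li \cite[Sections 4 and 5]{KL}, who credit the latter to \cite{KS}. The proof of Lemma \ref{lem:harnack} is the blow-up argument for conformal metrics with quadratic area growth in \cite{LST} and \cite[Lemma 3.3]{LiSun}. The argument for Lemma \ref{lem:class} is close to those in \cite{LN} and \cite[Section 3.1]{LS}, and the selection of a smallest disk in Lemma \ref{lem:noconc} is standard. Necks of conformal immersions were studied in general in \cite{Li,CL}, and Lemma \ref{lem:neck} is an easy special case of \cite[Lemmas 2.1 and 3.1]{SSW}. From \cite{SSW} we also take the descent that excludes branch points, the use of injectivity to compare the two trees, the idea of inverting near a common point of two planes, the passage from weak to strong convergence, and the final count of $\E$.

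\subsection{Structure of the article}

Section \ref{sec:compact} contains the compactness results. Section \ref{sec:scales} compares adjacent bubbles once the Willmore energy is used up. Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Compactness in diverging conformal classes}\label{sec:compact}

From now on $\Phi_k$ satisfies the hypotheses of Theorem \ref{thm:short}, and $c_k$ is its complex structure. We pass to subsequences without mention, starting with one along which $c_k$ diverges. We also freely compose $\Phi_k$ with M\"obius transformations whose poles are off the surface. In every such normalization,
\begin{equation}\label{eq:total}
\W(\Phi_k)\to8\pi,\qquad \E(\Phi_k)\to8\pi(p+3).
\end{equation}
We write $I_y(x)=(x-y)/|x-y|^2$. Balls in $\R^3$ are denoted by $B_r(x)$, disks in $\C$ by $D_r(z)$, and $\D=D_1(0)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. The \emph{conformal factor} of a conformal map is the function $\lambda$ for which the induced metric is $e^{2\lambda}|dz|^2$.

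\subsection{Known results}

Besides Deligne--Mumford compactness, recalled in Section \ref{sec:graph}, we use the following facts. Numbers in \cite{KL} refer to the arXiv version.

\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} \emph{Monotonicity} (\cite[(1.3), (1.4)]{Si}, \cite[Section 2.2]{KL}). Let $f$ be a weak immersion of a closed surface and $U=f^{-1}(B_r(x))$. Then $\mu(U)\le C\,\W(f)\,r^2$. If $x$ lies in the image, then also $1\le C(r^{-2}\mu(U)+\W(f|_U))$. The constant $C$ is universal.

\item\label{K2} \emph{The conformal factor} (\cite{MS}, \cite[Corollary 2.4]{KL}). If $f\colon\D\to\R^3$ is a conformal weak immersion with $\E(f)\le4\pi$, then $\lambda$ is continuous, and $|\lambda-h|\le C_0$ for a harmonic function $h$ and a universal constant $C_0$.

\item\label{K3} \emph{Point singularities} (\cite[Theorem 3.1 with its proof, and (3.1)]{KL}). A conformal weak immersion $F$ of $\D\setminus\{0\}$ with finite area and finite $\E$ is of class $W^{2,2}$ across $0$. Near $0$ it satisfies $|\nabla F|\asymp|z|^{m-1}$ and $|F-F(0)|\asymp|z|^m$ for an integer $m\ge1$, the \emph{multiplicity}. If $m=1$, it is a weak immersion across $0$. A conformal weak immersion of a closed Riemann surface with finitely many such singularities is called a \emph{branched immersion}. It satisfies
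\[
\W(I_y\circ F)=\W(F)-4\pi\sum_{F(q)=y}m(q)\qquad\text{for all }y\in\R^3.
\]

\item\label{K4} \emph{The Willmore conjecture} \cite{MN}. Every immersed closed orientable surface of positive genus in $\R^3$ has $\W\ge2\pi^2$. By mollification this also holds for conformal weak immersions \cite[Section 2]{KL}.

\item\label{K5} \emph{Minimal surfaces with two ends} (\cite[Proposition 1 and Theorem 3]{Sc}). The ends of a complete, connected, embedded minimal surface of finite total curvature in $\R^3$ are graphs, so they have multiplicity one. If there are exactly two ends, the surface is a catenoid.
\end{enumerate}

\subsection{Bubbles with energy at most \texorpdfstring{$8\pi$}{8 pi}}

A \emph{bubble} is a M\"obius image $\Psi\colon\bar X\to\R^3\cup\{\infty\}$ of a branched immersion of a closed connected Riemann surface. It inherits the multiplicities $m(q)$. We call $q$ an \emph{end} if $\Psi(q)=\infty$, and a \emph{branch point} if $m(q)\ge2$. A bubble without ends is \emph{compact}. For $y\in\R^3\cup\{\infty\}$ put $\Theta(y)=\sum_{\Psi(q)=y}m(q)$. By \ref{K3}, the quantity
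\begin{equation}\label{eq:oW}
\oW(\Psi):=\W(\Psi)+4\pi\,\Theta(\infty)
\end{equation}
is invariant under all M\"obius transformations. In particular $4\pi\Theta(y)\le\oW(\Psi)$ for every $y$.

We call a bubble a \emph{plane} or a \emph{catenoid} if it parametrizes such a surface bijectively. A \emph{double plane} is a branched conformal cover of degree two of a plane together with $\infty$. By the Riemann--Hurwitz formula, a double plane has at least two branch points.

\begin{lemma}\label{lem:class}
Let $\Psi$ be a bubble with $\oW(\Psi)\le8\pi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Psi$ is minimal, then it is a plane, a double plane or a catenoid.
\item If $\Theta(y)=2$ for some $y$, then $\oW(\Psi)=8\pi$ and $\Psi$ is a M\"obius image of a double plane or of a catenoid.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $1\le\Theta(\infty)\le2$ by the maximum principle and \eqref{eq:oW}. Suppose first that $\Theta(y)\ge\Theta(\infty)$ for some $y\in\R^3$. By \eqref{eq:oW}, $I_y\circ\Psi$ is minimal as well. Its mean curvature vanishes exactly where $\vec H+2(\Psi-y)^\perp/|\Psi-y|^2$ does, so $\Psi-y$ is tangential. Differentiating $\langle\Psi-y,\vec n\rangle=0$, where $\vec n$ is the unit normal, shows that $\Psi-y$ lies in the kernel of $\II$. Since $\II$ is trace free, it vanishes. Thus $\Psi$ maps into a plane, and up to conjugation it is a meromorphic function of degree $\Theta(\infty)$.

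In the remaining case, $\Theta(\infty)=2$ and $\Theta\le1$ on $\R^3$. Away from its ends, $\Psi$ is then a proper minimal embedding. Its total curvature is finite, because the $L^2$-norm of the trace-free part of $\II$ is M\"obius invariant. By \ref{K5} it has two ends and is a catenoid.

(b) Send $y$ to $\infty$. The resulting bubble is minimal by \eqref{eq:oW}, and (a) applies.
\end{proof}

\subsection{Local compactness}

The area bound in \ref{K1} already controls the conformal factor.

\begin{lemma}\label{lem:harnack}
Let $f\colon\D\to\R^3$ be a conformal weak immersion with $\E(f)\le4\pi$ and $\mu(f^{-1}(B_r(x)))\le\Lambda r^2$ for all balls. Then the oscillation of $\lambda$ on $D_{1/2}(0)$ is at most $C(\Lambda)$.
\end{lemma}

\begin{proof}
With $h$ as in \ref{K2}, it suffices to bound $M=\max_{|z|\le3/4}(\frac34-|z|)|\nabla h(z)|$. Suppose that $M_j\to\infty$ for a sequence $f_j$. Let $z_j$ attain the maximum and put $r_j=|\nabla h_j(z_j)|^{-1}$. The harmonic functions $h_j(z_j+r_jz)-h_j(z_j)$ have gradient of length $1$ at the origin and of length at most $2$ on $D_{M_j/2}(0)$. By Liouville's theorem they subconverge to a linear function, which after a rotation is $\re z$.

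The maps $r_j^{-1}e^{-h_j(z_j)}f_j(z_j+r_jz)$ satisfy the same area bound. On any given compact set, their conformal factors differ from $\re z$ by at most $C_0+1$ for large $j$. Consider the rectangle $[-N,0]\times[0,N]$ with $N\ge1$. Its induced area is at least $cN$. Any two of its points can be joined by two horizontal segments and a segment of the left side, so its image has diameter at most $C(2+Ne^{-N})$. For large $N$ this contradicts the area bound.
\end{proof}

Let $X$ be a closed connected Riemann surface $\bar X$ with finitely many points removed. A \emph{window} on $X$ is a sequence of smooth embeddings $\varphi_k$ into $\Sigma$, defined on open sets that exhaust $X$, such that $\varphi_k^*c_k$ converges in $C^\infty_\loc$ to the complex structure of $X$. Local computations are made in isothermal coordinates for $\varphi_k^*c_k$, which can be chosen to converge smoothly \cite[Lemma 4.4]{KL}. In a window, the measures $|\II_k|^2d\mu_k$ of $\Phi_k\circ\varphi_k$ subconverge to a finite measure $\nu$ on $X$. We let $R$ be the finite set of its atoms of mass at least $4\pi$.

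\begin{lemma}\label{lem:compact}
For every window there are scales $s_k>0$, positions $y_k\in\R^3$ and a bubble $\Psi$ on $\bar X$ with $\oW(\Psi)\le8\pi$ such that, along a subsequence,
\[
f_k:=s_k^{-1}(\Phi_k\circ\varphi_k-y_k)\rightharpoonup\Psi\quad\text{in }W^{2,2}_\loc(X\setminus R;\R^3).
\]
The conformal factors of $f_k$ are locally uniformly bounded on $X\setminus R$, so $\Psi$ has no ends or branch points there. By composing $\Phi_k$ with M\"obius transformations, one can replace $\Psi$ by a compact M\"obius image and arrange that $(s_k,y_k)=(1,0)$.
\end{lemma}

\begin{proof}
Fix $z_0\in X\setminus R$. Choose $s_k$ and $y_k$ so that $f_k$ and its conformal factor $\lambda_k$ vanish at $z_0$. Since $X\setminus R$ is connected, \ref{K1} and Lemma \ref{lem:harnack} bound $\lambda_k$ locally uniformly on it. The equation $\Delta f_k=2e^{2\lambda_k}\vec H_k$ then bounds $f_k$ in $W^{2,2}_\loc$. Along a subsequence, $f_k$ converges weakly and $\nabla f_k$ converges almost everywhere. The limit $\Psi$ is therefore a conformal weak immersion of $X\setminus R$, and area, $\W$ and $\E$ are lower semicontinuous.

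Next, a subsequence of the closed surfaces $g_k=s_k^{-1}(\Phi_k-y_k)$ misses a fixed ball. Indeed, take $N^3$ disjoint unit balls inside $B_{CN}(0)$. If $g_k$ met every concentric ball of radius $\frac12$, then summing the second inequality of \ref{K1} and applying the first would give $N^3\le CN^2$. This is false for large $N$.

Let $x$ be the center of the omitted ball. The surfaces $I_x\circ g_k$ lie in a fixed ball, so they have bounded area by \ref{K1}, and they satisfy \eqref{eq:total}. Hence $I_x\circ\Psi$ has finite area, finite $\E$, and $\W\le8\pi$. By \ref{K3} it extends to a branched immersion of $\bar X$. For the last assertion, replace $\Phi_k$ by $I_x\circ g_k$.
\end{proof}

We call $\Psi$ the bubble of the window. Any pair $(s'_k,y'_k)$ with $s_k'\asymp s_k$ and $|y_k'-y_k|=O(s_k)$ may be used in place of $(s_k,y_k)$. Along a subsequence, this only dilates and translates $\Psi$.

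\subsection{Excluding concentration}

The next lemma takes the place of the bubble-neck decomposition.

\begin{lemma}\label{lem:noconc}
Suppose that in a window $|\vec H_k|^2d\mu_k\to|\vec H_\Psi|^2d\mu_\Psi$ as Radon measures on $X$. Then $R=\emptyset$ and $f_k\to\Psi$ strongly in $W^{2,2}_\loc(X;\R^3)$.
\end{lemma}

\begin{proof}
On a coordinate disk compactly contained in $X\setminus R$, the functions $e^{-\lambda_k}\Delta f_k=2e^{\lambda_k}\vec H_k$ converge weakly in $L^2$. By hypothesis their norms converge to the norm of the limit, so they converge strongly. Hence $\Delta f_k\to\Delta\Psi$ in $L^2$. By interior elliptic estimates, $f_k\to\Psi$ strongly in $W^{2,2}_\loc(X\setminus R)$.

Suppose that $z_0\in R$. Choose a coordinate disk $D$ around $z_0$ with $\nu(\bar D\setminus\{z_0\})<2\pi$. Among the disks in $D$ on which $\E(f_k)\ge2\pi$, let $D_{r_k}(z_k)$ have the smallest radius. It carries energy exactly $2\pi$, and we have $r_k\to0$ and $z_k\to z_0$.

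The maps $z\mapsto z_k+r_kz$ define a window on $\C$. In it, each unit disk carries energy $\E\le2\pi$ for large $k$, so its set $R$ is empty. Its Willmore energy tends to zero on compact sets, because $|\vec H_\Psi|^2d\mu_\Psi$ has no atom at $z_0$. Its bubble is therefore minimal, and by the first paragraph the convergence is strong. So the bubble has $\E=2\pi$ on $\D$ and is not flat. By Lemma \ref{lem:class} it is a catenoid. This is impossible, since its only possible end is $\infty\in\hat\C$.
\end{proof}

\subsection{The graph structure}\label{sec:graph}

\begin{defi}
A \emph{decomposition} of $(\Sigma,c_k)$ is a finite connected graph with at least one edge, possibly with loops and multiple edges, together with the following data.

Each vertex $v$ carries a closed connected Riemann surface $\bar X^v$, with one \emph{puncture} for each end of an edge at $v$, and with disjoint closed coordinate disks centered at the punctures. The punctured surface is $X^v$, and the complement of the open disks is its \emph{core}.

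The surface $(\Sigma,c_k)$ is obtained from the cores by inserting, for each edge, a flat cylinder $[0,L_k]\times\mathbb S^1$ with $L_k\to\infty$. Each end of the cylinder is attached through the disk coordinate $z=e^{-(t+i\theta)}$, up to a rotation, where $t$ is the distance from that end. The complex structure of a core may depend on $k$. It must converge smoothly to that of $X^v$ and agree with it near the boundary.

A vertex is \emph{stable} if $\chi(X^v)<0$.
\end{defi}

For $p\ge2$, Deligne--Mumford compactness says that a subsequence has a decomposition in which all vertices are stable. This is the form of the theorem in plumbing coordinates \cite{HK}; see \cite[Chapter IV]{Hu} for the hyperbolic form. The $\bar X^v$ are the components of the nodal surface, and the cylinders are the collars up to pieces of bounded length. We call this the \emph{nodal decomposition}.

For $p=1$ we have $(\Sigma,c_k)=\C/(2\pi i\Z+\tau_k\Z)$ with $\re\tau_k\to\infty$. Any $n\ge1$ circles $\{\re z=\mathrm{const}\}$ that cut the torus into cylinders of diverging lengths define a decomposition. Its graph is a cycle of $n$ vertices with $X^v=\C\setminus\{0\}$.

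In any decomposition, a core together with the open halves of the adjacent cylinders is a window $\varphi^v_k$ on $X^v$. These windows have disjoint images. Lemma \ref{lem:compact} gives each vertex a bubble $\Psi^v$ with scales $s^v_k$ and positions $y^v_k$. If $t_k\to\infty$ and $L_k-t_k\to\infty$, then translating a cylinder by $t_k$ gives a \emph{neck window} on $\R\times\mathbb S^1\cong\C\setminus\{0\}$. It can be inserted as a new vertex that subdivides the edge.

On a cylinder, let $\lambda_k$ be the conformal factor of $\Phi_k$, and let
\[
\ell_k(t)=\int_{\mathbb S^1}e^{\lambda_k(t,\theta)}\,d\theta
\]
be the length of the image of the circle at $t$. This is a continuous positive function of $t$. For a circle in a window that misses $R$, the quotient $\ell_k/s_k$ converges to the corresponding length $\ell$ for the bubble, because the trace map $W^{1,2}\to L^2$ is compact. At a puncture $q$, \ref{K3} gives, as $t\to\infty$,
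\begin{equation}\label{eq:asymp}
\ell(t)\asymp e^{-m(q)t}\ \text{ if }\Psi(q)\in\R^3,\qquad \ell(t)\asymp e^{m(q)t}\ \text{ if $q$ is an end}.
\end{equation}

\section{Scales and positions when the energy is used up}\label{sec:scales}

\subsection{Saturated decompositions}

\begin{defi}
A decomposition is \emph{saturated} if it has a set of vertices, called the \emph{top}, with $(s^v_k,y^v_k)=(1,0)$ and of one of the following two types.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The top is one vertex. Its bubble is compact and has a point with $\Theta=2$.
\item The top is two vertices with $X^v=\C$. Their bubbles parametrize round spheres bijectively.
\end{enumerate}
\end{defi}

In both cases the bubbles of the top have total Willmore energy $8\pi$. By lower semicontinuity and \eqref{eq:total}, the hypothesis of Lemma \ref{lem:noconc} holds in the top windows. For the same reason, the Willmore energy tends to zero on compact subsets of every other vertex window and of every neck window, so the hypothesis holds there too. We conclude:
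\begin{equation}\label{eq:sat}
\parbox{0.84\textwidth}{In every vertex window and neck window of a saturated decomposition, the convergence is strong on all of $X$, and ends and branch points occur only at punctures. All bubbles outside the top are minimal.}
\end{equation}

If some neck window has a catenoid as its bubble along a subsequence, we pass to that subsequence and insert the window as a vertex. A catenoid has $\E=8\pi$, so by \eqref{eq:total} this can be done only finitely many times. Afterwards no neck window has a catenoid as its bubble along any subsequence. We then call the decomposition \emph{reduced}. It stays saturated and reduced if further edges are subdivided.

\subsection{Adjacent bubbles}

\begin{lemma}\label{lem:neck}
In a saturated and reduced decomposition, each edge can be directed from a puncture $q$ of a vertex $v$ to a puncture $q'$ of a vertex $w$ so that $\Psi^v(q)\in\R^3$, $q'$ is an end of $\Psi^w$, and $m(q)=m(q')$. With $t$ measured from $v$,
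\begin{equation}\label{eq:decay}
e^{\lambda_k(t,\theta)}\le Cs^v_k\,e^{-2t/3}\qquad\text{on }[0,L_k]\times\mathbb S^1,
\end{equation}
and
\begin{equation}\label{eq:pos}
\frac{s^w_k}{s^v_k}\to0,\qquad \frac{y^w_k-y^v_k}{s^v_k}\to\Psi^v(q).
\end{equation}
\end{lemma}

\begin{proof}
The oscillation of $\lambda_k$ on subcylinders of length one is uniformly bounded. Otherwise we could follow a sequence of bad subcylinders into a vertex window or a neck window and contradict \eqref{eq:sat}.

By \eqref{eq:sat} and Lemma \ref{lem:class}, the bubble of a neck window is a rational function of degree one or two with values in a plane. Its poles and branch points lie in $\{0,\infty\}$. Hence it is $az^n+b$ with $n\in\{\pm1,\pm2\}$. For this map, $\log(\ell(t)/\ell(t+1))=n$. It follows, again by contradiction, that there is $t_0\ge1$ such that for large $k$ the function
\[
d_k(t)=\log\frac{\ell_k(t)}{\ell_k(t+1)}
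\]
stays within $\frac13$ of the set $\{\pm1,\pm2\}$ on $[t_0,L_k-t_0]$. Since $d_k$ is continuous, it stays near a single element of this set. After passing to a subsequence and possibly reversing the cylinder, there is $m\in\{1,2\}$ with
\[
|d_k-m|\le\tfrac13\qquad\text{on }[t_0,L_k-t_0].
\]
Let $k\to\infty$ at fixed distances from either end and compare with \eqref{eq:asymp}. This shows that $\Psi^v(q)\in\R^3$, that $q'$ is an end, and that $m(q)=m=m(q')$.

Summing the bound $d_k\ge\frac23$, and using the oscillation bound and $\ell_k(0)\asymp s^v_k$, gives \eqref{eq:decay}. Since $\ell_k(L_k)\asymp s^w_k$, we obtain $s^w_k/s^v_k\to0$. By \eqref{eq:decay}, the image of $[t,L_k]\times\mathbb S^1$ has diameter at most $Cs^v_ke^{-2t/3}$, and its distance from $y^w_k$ is $O(s^w_k)$. Thus, for fixed $t$,
\[
\limsup_{k\to\infty}\Big|\frac{y^w_k-y^v_k}{s^v_k}-\Psi^v(t,0)\Big|\le Ce^{-2t/3}.
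\]
Letting $t\to\infty$ proves \eqref{eq:pos}.
\end{proof}

So the incoming edges of a vertex correspond to the ends of its bubble, and the outgoing edges to its other punctures. By adding up along a path, we see that \eqref{eq:pos} holds whenever $w$ is reached by a directed path that leaves $v$ through $q$. In particular there are no directed cycles.

\begin{lemma}\label{lem:nobranch}
In a saturated and reduced decomposition, no vertex has a branch point. Every vertex outside the top is a plane or a catenoid. A top of type \textup{(A)} is a M\"obius image of a catenoid.
\end{lemma}

\begin{proof}
A branch point is a puncture by \eqref{eq:sat}, so it gives an edge with $m=2$. The vertex $w$ to which such an edge points has an end of multiplicity two. It is therefore outside the top, and it is a double plane. It has a second branch point, which is not an end because $\Theta(\infty)=2$. So another edge with $m=2$ leaves $w$. Repeating this produces an infinite directed path, which is impossible. The other assertions now follow from Lemma \ref{lem:class}.
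\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first produce a saturated decomposition of type (A) and determine its graph. This provides two planes at the same scale, from which we obtain a decomposition of type (B). The same structure result then applies a second time.

\subsection{Finding a double point}

\begin{prop}\label{prop:double}
After M\"obius transformations, there is a saturated decomposition of type \textup{(A)} in which all vertices outside the top are stable. For $p\ge2$ it is the nodal decomposition with at most one edge subdivided. For $p=1$ it has a single vertex.
\end{prop}

\begin{proof}
It suffices to find a vertex whose bubble has a point with $\Theta=2$, and such that all other vertices are stable. Lemma \ref{lem:compact} then makes this bubble compact.

Suppose first that $p\ge2$ and that the graph of the nodal decomposition is a tree. It has two distinct leaves $v$ and $w$, and both have positive genus by stability. Normalize so that $\Psi^v$ is compact, and then take the bubble $\Psi^w$. If neither has a point with $\Theta=2$, then both are unbranched and $\Psi^w$ has at most one end. By \ref{K4}, \eqref{eq:oW} and lower semicontinuity,
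\[
8\pi\ge\W(\Psi^v)+\W(\Psi^w)\ge2\pi^2+(2\pi^2-4\pi).
\]
This is false because $\pi>3$.

Suppose next that $p\ge2$ and that the graph contains a cycle. Among all circles in the cylinders of this cycle, choose one that minimizes $\ell_k$. If it stays at bounded distance from an end of its cylinder, let $v$ be the vertex at that end. Otherwise insert a new vertex $v$ at this circle. If $p=1$, minimize $\ell_k$ over all circles $\{\re z=\mathrm{const}\}$ and take the decomposition with a single vertex $v$ at a minimizing circle.

In each case, two punctures of $v$ belong to edges of the cycle, and the shortest circle converges to a circle in $X^v$. An arc of the limit circle avoids the finite set $R$, so the minimal length is at least $cs^v_k$ for some $c>0$. Hence the lengths for $\Psi^v$ satisfy $\ell(t)\ge c$ near both punctures. By \eqref{eq:asymp} both are ends, and so $\Theta(\infty)=2$.
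\end{proof}

\subsection{The double tree}

\begin{prop}\label{prop:tree}
Consider a saturated and reduced decomposition in which every vertex outside the top is stable or a catenoid. Then the top has exactly two punctures. Let $T_1$ and $T_2$ be the parts of the graph below the top that are reached by directed paths starting at these two punctures.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T_1$ and $T_2$ are rooted trees, and together they form the graph with the top removed. The leaves of each are all the catenoids. Their other vertices are planes, and no plane belongs to both. The planes are exactly the stable vertices.
\item There is an isomorphism $T_1\to T_2$ of rooted trees that fixes the leaves. Corresponding planes can both be given the scale $|y^c_k-y^{c'}_k|$ and the position $y^c_k$, for suitable leaves $c,c'$ below them.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:nobranch}, every vertex outside the top is a plane or a catenoid. A catenoid has two incoming edges. A plane has one, and being stable it has at least two outgoing edges. Thus every vertex outside the top is reached from the top, and every maximal directed path ends at a catenoid.

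We claim that \emph{two different paths from the top to a vertex $u$ start at different punctures, and these punctures have the same image}. By \eqref{eq:pos}, the image of the initial puncture of any such path is $\lim y^u_k$. If two different paths started at the same puncture, they would separate at some vertex $v$ outside the top, through punctures $q\ne q'$. Then \eqref{eq:pos} would give
\[
\Psi^v(q)=\lim_{k\to\infty}\frac{y^u_k-y^v_k}{s^v_k}=\Psi^v(q')\in\R^3.
\]
This is impossible, since planes and catenoids are embedded.

At most two punctures of the top have the same image, so at most two paths lead from the top to any vertex. A catenoid is therefore reached by exactly two. No catenoid has an outgoing edge, since otherwise some catenoid below it would be reached by at least three paths.

In type (B) the top has two punctures by definition. In type (A), every puncture of the top leads to a catenoid, so by the claim it shares its image with another puncture. A compact M\"obius image of a catenoid has exactly one double point. Hence there are exactly two punctures in this case too.

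By the claim, each vertex of $T_i$ is reached from the $i$-th puncture by a unique path, so $T_i$ is a rooted tree. Each catenoid is a leaf of both trees. Only planes lie between a plane and the top, so a plane is reached by just one path and lies in just one tree. Finally, the catenoids and the vertices of the top are spheres with at most two punctures, so they are not stable.

(b) For leaves $c\ne c'$, let $w_i(c,c')$ be their last common ancestor in $T_i$. It is a plane, and the paths to $c$ and $c'$ leave it through punctures with different images. By \eqref{eq:pos},
\begin{equation}\label{eq:dist}
|y^c_k-y^{c'}_k|\asymp s_k^{w_i(c,c')},\qquad |y^c_k-y_k^{w_i(c,c')}|=O\big(s_k^{w_i(c,c')}\big).
\end{equation}
Along the path to $c$, each scale is of smaller order than the preceding one. Applying \eqref{eq:dist} also to the pairs $c,c''$, we find that the set of leaves below $w_i(c,c')$ is
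\[
\big\{c''\ :\ |y^{c''}_k-y^c_k|=O(|y^{c'}_k-y^c_k|)\big\}.
\]
This set does not depend on $i$. Every plane has at least two children. It is therefore of the form $w_i(c,c')$, it is determined by the set of leaves below it, and the order of the tree is inclusion of these sets. So $w_1(c,c')\mapsto w_2(c,c')$, extended by the identity on the leaves, is the required isomorphism. The assertion on scales and positions follows from \eqref{eq:dist}.
\end{proof}

\subsection{Finding two spheres}

\begin{prop}\label{prop:spheres}
After M\"obius transformations, there is a saturated decomposition of type \textup{(B)} in which all vertices outside the top are stable, and whose two spheres intersect. It arises by attaching the top vertices $S_1,S_2$ at points $a_1,a_2$ of two distinct vertices of the nodal decomposition if $p\ge2$, and of a decomposition with two vertices if $p=1$.
\end{prop}

\begin{proof}
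Take the decomposition of Proposition \ref{prop:double} and insert catenoids until it is reduced. Then Proposition \ref{prop:tree} applies. We first find two distinct vertices $\omega_1,\omega_2$ with common scales and positions $(s_k,y_k)$, whose bubbles are planes, and with punctures $q_i$ such that $\Psi^{\omega_i}(q_i)=0$.

If $p\ge2$, the planes are exactly the vertices of the nodal decomposition. Take two corresponding planes, normalized as in Proposition \ref{prop:tree}(b). Let $q_i$ be the punctures that lead to $c$. Then $\Psi^{\omega_i}(q_i)=0$ by \eqref{eq:pos}.

If $p=1$, there are no stable vertices. So there is a single catenoid $c$, joined to the top by two edges. On each of the two cylinders, $\ell_k$ passes from order $1$ to order $s^c_k\to0$. Choose on each a circle of length $s_k:=(s^c_k)^{1/2}$. These circles move away from both ends, so we can insert vertices $\omega_1,\omega_2$ there. Their scales are of order $s_k$. Their bubbles are planes, by Lemma \ref{lem:nobranch} and because the decomposition was reduced. By \eqref{eq:pos} we may take $y_k=y^c_k$ for both, and then the punctures $q_i$ that lead to $c$ are mapped to $0$.

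We now return to the nodal decomposition if $p\ge2$, and to the decomposition with the two vertices $\omega_1,\omega_2$ if $p=1$. By \eqref{eq:sat}, the maps $f^i_k=s_k^{-1}(\Phi_k\circ\varphi^{\omega_i}_k-y_k)$ converge to $\Psi^{\omega_i}$ strongly in $W^{2,2}_\loc$.

Two planes through the origin of $\R^3$ have a line in common. Choose $P\ne0$ on such a line, so close to $0$ that $a_i=(\Psi^{\omega_i})^{-1}(P)$ lies inside the coordinate disk at $q_i$. The window is holomorphic near $a_i$. Shrink the disk at $q_i$ and choose a disjoint coordinate disk $\{|z|\le1\}$ centered at $a_i$. In this coordinate, choose $\rho_k\to0$ so slowly that
\[
\|f^i_k-\Psi^{\omega_i}\|_{W^{2,2}(\D)}=o(\rho_k),\qquad i=1,2.
\]
The $L^2$-norm of second derivatives is invariant under the rescaling below, and $W^{2,2}(\D)$ embeds in $L^\infty(\D)$. Hence
\[
\rho_k^{-1}\big(f^i_k(\rho_kz)-P\big)\to d\Psi^{\omega_i}(a_i)\,z\qquad\text{in }W^{2,2}_\loc(\C;\R^3).
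\]
The two limits parametrize planes. Choose a point $x$ that lies neither on these planes nor on any of the surfaces $\rho_k^{-1}(s_k^{-1}(\Phi_k-y_k)-P)$; together they form a null set. Replace $\Phi_k$ by
\[
I_x\circ\rho_k^{-1}\big(s_k^{-1}(\Phi_k-y_k)-P\big).
\]
In the two windows $z\mapsto\varphi^{\omega_i}_k(\rho_kz)$ on $\C$, the new sequence converges without rescaling to round spheres through $0=I_x(\infty)$.

Add these windows as vertices $S_i$, and join $S_i$ to a new puncture $a_i$ of $\omega_i$ by the cylinder $\{\rho_k\le|z|\le1\}$. The result is saturated of type (B). All other vertices are stable, since for $p=1$ each $\omega_i$ now has three punctures.
\end{proof}

\subsection{Conclusion}

Let $\Xi_k$ be the composition of the M\"obius transformations made so far, and continue to write $\Phi_k$ for the transformed sequence. Take the decomposition of Proposition \ref{prop:spheres}, with the bubbles of this sequence, and insert catenoids until it is reduced. We apply Proposition \ref{prop:tree} to the resulting graph $G$.

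\emph{The graph.} The planes are the stable vertices. These are the components of the nodal surface if $p\ge2$, and $\omega_1,\omega_2$ if $p=1$. The catenoids are the inserted vertices. Since there are planes, the roots of $T_1$ and $T_2$ are planes. So the edges at $S_1$ and $S_2$ were not subdivided, the roots are $\omega_1$ and $\omega_2$, and all catenoids lie in the collars. Every $\bar X^v$ is a sphere, so $p$ is the first Betti number of $G$. Two trees glued along $N$ leaves have first Betti number $N-1$. Hence there are $p+1$ catenoids.

The two spheres and the $p+1$ catenoids each have $\E=8\pi$, and by \eqref{eq:total} they account for all of $\E$. Outside large compact parts of their windows, $\E(\Phi_k)$ is thus arbitrarily small for large $k$, and inside these parts it does not concentrate. Therefore $a_1$ and $a_2$ are the only concentration points, and $S_i$ is the only bubble at $a_i$. No further annuli in the collars carry a definite amount of energy. So $G$ is the bubble graph, which proves (i).

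\emph{Convergence, scales and positions.} The convergence in (ii) is given by \eqref{eq:sat}. We identify $\bar X^v$ with $\hat\C$ so that $\infty$ is a puncture, and so that the punctures of a catenoid are $0$ and $\infty$. The windows $\varphi^v_k$ have disjoint images. To define them on all of $X^v$, compress the punctured disks radially, outside compact sets that exhaust $X^v$. This affects neither disjointness nor local convergence. Assertion (iii) follows from Proposition \ref{prop:tree}(b), the definition of the top, and \eqref{eq:pos}.

\emph{Varifold convergence.} All scales other than those of $S_1$ and $S_2$ tend to zero. By \eqref{eq:decay}, for fixed $r>1$ the area of $\Phi_k$ outside $\varphi^{S_1}_k(D_r(0))\cup\varphi^{S_2}_k(D_r(0))$ is at most $Cr^{-4/3}+o(1)$ as $k\to\infty$. On these two disks the maps converge in $W^{2,2}$ with bounded conformal factors, and hence as varifolds. Letting $r\to\infty$ gives the convergence in (iv). The spheres intersect by Proposition \ref{prop:spheres}. This proves Theorem \ref{thm:main}. \qed

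\end{document}
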